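\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Sph}{\mathbb{S}^3}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title[Relating Alexander polynomials by shadows]{Relating virtual and classical Alexander polynomials by shadows on a fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Chrisman and Todd expresses the Alexander polynomial of an almost classical knot as a specialization of the multi-variable Alexander polynomial of a boundary link with a fibered component. A short proof is given, including the exact sign and power of $t$. Each basis curve on the second Seifert surface is replaced by its difference with its shadow on the fiber. This is a column operation on the specialized Alexander matrix. The result is block triangular, and its lower diagonal block is the Alexander matrix of the virtual knot.
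\end{abstract}

\keywords{virtual knots, virtual covers, almost classical knots, multi-variable Alexander polynomial, boundary links}
\subjclass[2020]{Primary: 57K12, Secondary: 57K10, 57K14}

\maketitle

\section{Introduction}

Kauffman's virtual knots \cite{kauffman} can be regarded as knots in thickened surfaces, and one source of thickened surfaces is the $3$-sphere itself: cut it open along the fiber of a fibered knot $J$. Chrisman and Manturov \cite{cm} developed this observation into the theory of virtual covers, which attaches a virtual knot $\upsilon$ to a link $J\sqcup K$ of linking number zero. One would like to read invariants of $\upsilon$ from invariants of the link.

Chrisman and Todd \cite{chto} did this for the Alexander polynomial. Suppose that $K$ has a Seifert surface $\Sigma_K$, of genus $g_K$, which misses a fiber $\Sigma_J$. Then $\upsilon$ has an Alexander polynomial in the sense of Boden, Gaudreau, Harper, Nicas and White \cite{bghnw}, and the boundary link $J\sqcup K$ has a multi-variable Alexander polynomial (MVAP) $\nabla_{\Sigma_J,\Sigma_K}(t_1,t_2)$. The main theorem of \cite{chto} says that the former is $\pm t^{2g_K}\nabla_{\Sigma_J,\Sigma_K}(0,t^{-1})$.

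The proof in \cite{chto}, which is the only one we know of, first derives a formula for linking numbers in the thickened fiber in terms of the inverse of the Seifert matrix of $J$. This takes a disc-band presentation of the fiber, a dual basis of curves around the bands, a Mayer--Vietoris splitting, and a matrix description of the push-off map. The formula is then used to compute the two Seifert matrices of $\upsilon$, and the answer is matched with a Schur complement in the Alexander matrix of the link.

Here we show that these computations can all be skipped. A curve $x$ in the thickened fiber has a \emph{shadow} $\bar x$ on the fiber. The cycle $x-\bar x$ has linking number zero with every curve outside the thickened fiber. With a curve inside, its linking number in $\Sph$ is the linking number that defines the invariants of $\upsilon$. Now $\nabla_{\Sigma_J,\Sigma_K}$ is a determinant of linking numbers, and setting $t_1=0$ leaves only those push-offs from $\Sigma_J$ that lie outside. Subtracting shadows therefore splits the determinant into the two required factors. The coordinates of the shadows never have to be found.

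The ingredients have precedents. Cimasoni and Turaev \cite[Section 1.2]{citu} define linking numbers in a thickened surface by intersecting one curve with a $2$-chain that joins the other to the boundary; see also \cite[Section 2.1]{bcg}. Lemma \ref{lem_shadow} below is their description, read inside $\Sph$. Writing a curve as a multiple of a meridian plus a cycle on the fiber, and passing to a block triangular matrix, both occur in \cite{chto}. Our contribution is to notice that the shadows themselves carry out the triangularization, so that neither block needs to be computed.

Sections \ref{sec_vc}--\ref{sec_mvap} recall the definitions. Section \ref{sec_alex} states and proves the theorem, compares the two arguments, and checks an example. Section \ref{sec_future} has some questions. The results of \cite{chto} on the index and on fiber stabilization are independent of the main theorem and are not discussed.

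\subsection{Virtual Covers of Links}\label{sec_vc}
Knots and surfaces are oriented, Seifert surfaces are connected, and homology has integer coefficients. We write $\lk$ for the linking number in $\Sph$, extended bilinearly to formal combinations of curves. The push-offs of a curve $x$ from a surface are $x^{\pm}$, so that $\lk(x^-,y)=\lk(x,y^+)$ for curves $x,y$ on the surface. The symbol $\doteq$ means equality up to a sign and powers of the variables.

A virtual knot is a knot in a thickened surface $\Sigma\times[0,1]$, taken up to isotopy, orientation preserving diffeomorphisms of $\Sigma$, and stabilization \cite{kuperberg}. Let $J$ be a fibered knot with fiber $\Sigma_J$. Thicken $\Sigma_J$ on its negative side to a thin collar $W$, and let
\[
M=\overline{\Sph\sm W},
\]
oriented as a subset of $\Sph$. Since $\Sigma_J$ is a fiber, $M\cong\Sigma_J\times[0,1]$. As in \cite[Section 2.2]{chto}, the \emph{top} $\Sigma_J\times\{1\}$ is the positive side of the fiber. Our collar is one-sided only for convenience: the top of $M$ is then $\Sigma_J$ itself. Negative push-offs from $\Sigma_J$ are taken in the interior of $W$, so they are disjoint from $M$.

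The infinite cyclic cover of the exterior of $J$ is a stack of copies of $M$. A knot $K$ in the interior of $M$ lifts to each copy, and the lifts differ by deck transformations. Thus the \emph{associated virtual knot} of $J\sqcup K$ \cite{cm} is the one represented by $K\subset M\cong\Sigma_J\times[0,1]$.

\subsection{Almost Classical Knots}\label{sec_ac}
A virtual knot $\upsilon$ is \emph{almost classical} if it has a representative in some $\Sigma\times[0,1]$ that bounds a Seifert surface $F$ there. This is equivalent to having an Alexander numerable diagram \cite[Section 6]{bghnw}.

Let $y,x$ be disjoint knots in the interior of $\Sigma\times[0,1]$. The group $H_1((\Sigma\times[0,1])\sm y,\Sigma\times\{1\})$ is infinite cyclic, generated by a positive meridian $\mu$ of $y$ \cite[Proposition 7.1]{bghnw}. The integer $\lk_\Sigma(y,x)$ is defined by the equation
\[
[x]=\lk_\Sigma(y,x)\,[\mu]
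\]
in this group. Capping off $\partial\Sigma$ with discs does not affect it. For simple closed curves $b_i$ forming a basis of $H_1(F)$, put
\[
V^{\pm}=\bigl(\lk_\Sigma(b_i^{\pm},b_j)\bigr),\qquad
\overline{\Delta}_F(t)=\det(tV^--V^+).
\]
Up to $\doteq$, this polynomial depends only on $\upsilon$ \cite[Section 7]{bghnw}. It is the \emph{Alexander polynomial} $\overline{\Delta}_\upsilon(t)$.

\subsection{Defining the MVAP}\label{sec_mvap}
Let $\Sigma_J,\Sigma_K$ be disjoint Seifert surfaces for $J,K$, of genera $g_J,g_K$. Choose simple closed curves $a_1,\dots,a_{2g_J}$ and $b_1,\dots,b_{2g_K}$ forming bases of $H_1(\Sigma_J)$ and $H_1(\Sigma_K)$, and call the combined list $e_1,e_2,\dots$. Let $A=(\lk(e_i^-,e_j))$. Its diagonal blocks are Seifert matrices $A_J$ and $A_K$ for the two knots. Let $T$ be the diagonal matrix with $2g_J$ entries $t_1$ followed by $2g_K$ entries $t_2$. Then
\[
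\nabla_{\Sigma_J,\Sigma_K}(t_1,t_2)=\det(AT-A^{\tau}),
\]
where $\tau$ denotes transposition. Up to $\doteq$, this is an invariant $\nabla_{J,K}$ of the link, the \emph{MVAP} \cite{gutierrez,friedl}.

The $(j,i)$ entry of $AT-A^\tau$ is $T_{ii}\lk(e_j^-,e_i)-\lk(e_i^-,e_j)=\lk(T_{ii}e_i^+-e_i^-,e_j)$. So the definition can be written in block form as
\begin{equation}\label{eq_def}
\nabla_{\Sigma_J,\Sigma_K}(t_1,t_2)=\det
\left[\begin{array}{c|c}
\lk(t_1a_i^+-a_i^-,\,a_j) & \lk(t_1a_i^+-a_i^-,\,b_j)\\[2pt] \hline
\rule{0pt}{12pt}\lk(t_2b_i^+-b_i^-,\,a_j) & \lk(t_2b_i^+-b_i^-,\,b_j)
\end{array}\right],
\end{equation}
where $i$ indexes rows and $j$ indexes columns.

\section{Relating the two Alexander polynomials}\label{sec_alex}

\subsection{Theorem statement}
The following is \cite[Theorem 2.1.1]{chto}, with the sign written out.

\begin{theorem}[Chrisman--Todd]\label{thm_main}
Let $\Sigma_J$ be a fiber of a fibered knot $J$, with Seifert matrix $A_J$. Let $K$ be a knot with a Seifert surface $\Sigma_K$ of genus $g_K$ disjoint from $\Sigma_J$. Then the virtual knot $\upsilon$ associated to $J\sqcup K$ is almost classical, $\det(A_J)=\pm1$, and
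\begin{align}
\overline{\Delta}_\upsilon(t)&\doteq\overline{\Delta}_{\Sigma_K}(t)
=\det(A_J)\,t^{2g_K}\,\nabla_{\Sigma_J,\Sigma_K}(0,t^{-1}),\label{eq_main}\\
\Delta_J(t)&\doteq\nabla_{J,K}(t,1),\label{eq_J}\\
\Delta_K(t)&\doteq\nabla_{J,K}(1,t).\label{eq_K}
\end{align}
\end{theorem}

\subsection{Supporting lemma}
Since $M$ deformation retracts onto its top, the curves $a_k$ form a basis of $H_1(M)$. The \emph{shadow} $\bar x$ of a knot $x\subset M$ is the unique integer combination of the $a_k$ that is homologous to $x$ in $M$.

\begin{lemma}\label{lem_shadow}
Let $x$ be a knot in the interior of $M$, and let $y$ be a knot disjoint from $x$. Then
\[
\lk(y,\,x-\bar x)=
\begin{cases}
0 & \text{if $y$ is disjoint from $M$,}\\
\lk_{\Sigma_J}(y,x) & \text{if $y$ is in the interior of $M$.}
\end{cases}
\]
\end{lemma}

\begin{proof}
The first case holds because $x-\bar x$ bounds in $M$. In the second case, let $\alpha=\lk_{\Sigma_J}(y,x)$. By definition, $x-\alpha\mu$ is zero in $H_1(M\sm y,\Sigma_J)$, so it is homologous in $M\sm y$ to an integer combination of the $a_k$. This combination is $\bar x$, because $\mu$ bounds a disc in $M$. Hence $\lk(y,x-\bar x)=\lk(y,\alpha\mu)=\alpha$.
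\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}
Take the collar $W$ thin enough to miss $\Sigma_K$. Then $K$ bounds $\Sigma_K$ in $M$. So $\upsilon$ is almost classical, and $\overline{\Delta}_\upsilon\doteq\overline{\Delta}_{\Sigma_K}$ by definition.

Set $(t_1,t_2)=(0,t^{-1})$ in \eqref{eq_def}. Multiply the $2g_J$ upper rows by $-1$ and the $2g_K$ lower rows by $-t$. This gives
\[
t^{2g_K}\,\nabla_{\Sigma_J,\Sigma_K}(0,t^{-1})=\det
\left[\begin{array}{c|c}
\lk(a_i^-,\,a_j) & \lk(a_i^-,\,b_j)\\[2pt] \hline
\rule{0pt}{12pt}\lk(tb_i^--b_i^+,\,a_j) & \lk(tb_i^--b_i^+,\,b_j)
\end{array}\right].
\]
In the right-hand columns, replace each $b_j$ by $b_j-\bar b_j$. This subtracts a combination of the left-hand columns, so the determinant is unchanged. The curves $a_i^-$ are disjoint from $M$, and the curves $b_i^\pm$ are in its interior. By Lemma \ref{lem_shadow}, we get
\begin{equation}\label{eq_factor}
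t^{2g_K}\,\nabla_{\Sigma_J,\Sigma_K}(0,t^{-1})=\det
\left[\begin{array}{c|c}
A_J & 0\\ \hline
\rule{0pt}{11pt}\ast & tV^--V^+
\end{array}\right]
=\det(A_J)\,\overline{\Delta}_{\Sigma_K}(t).
\end{equation}
It is classical that $\det(A_J)=\pm1$ for a fiber \cite[Proposition 8.16]{bz}: by Alexander duality the linking pairing of $H_1(W)$ with $H_1(M)$ is unimodular, and $A_J$ is its matrix in the bases $a_i^-$ and $a_j$. This proves \eqref{eq_main}.

Finally, set $(t_1,t_2)=(t,1)$ in \eqref{eq_def}. The lower left block vanishes, since $b_i^+-b_i^-$ bounds an annulus missing $\Sigma_J$. The diagonal blocks have determinants $\det(tA_J-A_J^\tau)\doteq\Delta_J(t)$ and $\det(A_K-A_K^\tau)=1$. This is \eqref{eq_J}, and \eqref{eq_K} follows in the same way. \hfill$\square$

\begin{remark}
To compare with \cite{chto}, write $\bar x=\sum c_ka_k$, and for a knot $z$ in the interior of $M$ let $l_z$ be the column vector with entries $\lk(a_k,z)$. The two cases of Lemma \ref{lem_shadow} give
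\[
A_Jc=l_x,\qquad \lk_{\Sigma_J}(y,x)=\lk(y,x)-l_y^\tau c.
\]
Eliminating $c$ recovers the formula $\lk_{\Sigma_J}(y,x)=\lk(y,x)-l_y^\tau A_J^{-1}l_x$ of \cite[Lemma 2.2.1]{chto}. It has the same shape as the formulas of Hoste \cite{hoste} and Przytycki--Yasuhara \cite{py} for linking numbers after surgery. Our proof needs only the existence of $c$. In particular, \eqref{eq_factor} is obtained without knowing that $A_J$ is invertible.
\end{remark}

\begin{remark}
Either the left-hand or the right-hand rule may be used for push-offs, provided that the same rule is used for $A$, for $V^\pm$, and for the top of $M$. Reversing the sign convention for meridians in $M$ negates both $V^+$ and $V^-$. As these matrices have even size, $\overline{\Delta}_{\Sigma_K}$ is unaffected.
\end{remark}

\begin{example}
Let $\Sigma_K$ be a parallel copy of $\Sigma_J$ on its positive side, with the same orientation and genus $g$, and let $b_j$ be the copy of $a_j$. Then $\bar b_j=a_j$, and Lemma \ref{lem_shadow} gives $V^+=0$ and $V^-=A_J-A_J^\tau$. Hence $\overline{\Delta}_{\Sigma_K}(t)=t^{2g}$. (Compare the example in \cite[Section 3.3]{citu}.) For the link, we have
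\[
AT-A^\tau=
\left[\begin{array}{c|c}
t_1A_J-A_J^\tau & (t_2-1)A_J\\ \hline
\rule{0pt}{11pt}(t_1-1)A_J^\tau & t_2A_J-A_J^\tau
\end{array}\right].
\]
Subtract the second block row from the first, and then add $t_1$ times the second block column to the first. This shows that $\nabla_{\Sigma_J,\Sigma_K}(t_1,t_2)=\det(t_1t_2A_J-A_J^\tau)$. Thus $\nabla_{\Sigma_J,\Sigma_K}(0,t^{-1})=\det(A_J)$, in agreement with \eqref{eq_main}. The figure-eight knot has $\det(A_J)=-1$, so the sign cannot be dropped.
\end{example}

\section{Future directions}\label{sec_future}

Shadows are available in more situations than the one considered above. We mention two.
\begin{enumerate}
\item Shadows exist whenever $H_1(\Sigma_J)\to H_1(M)$ is an isomorphism. This is so for a minimal genus Seifert surface of a homologically fibered knot \cite{gs}. With the linking numbers of \cite{citu} in place of $\lk_{\Sigma_J}$, Lemma \ref{lem_shadow} holds by definition and \eqref{eq_factor} follows as before. When $M$ is not a product, is there a natural virtual knot whose Alexander polynomial is the second factor?
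\item Lemma \ref{lem_shadow} does not involve a Seifert surface for $K$. Can it be applied to the question of \cite[Section 5]{chto} about an analogue of Theorem \ref{thm_main} for links that are not boundary links?
\end{enumerate}

\end{document}
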